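# A short proof of the central limit theorem for a homogenised semilinear random PDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using regularity structures, Hairer and Pardoux identified the fluctuations of a semilinear heat equation on $[0,1]^d$, $d\le3$, with a rapidly oscillating random potential and Dirichlet or Neumann boundary conditions. We reprove their theorem using Young's product estimate, the classical Schauder estimate and one power-counting bound. The solution is expanded around the solution of a deterministic nonlocal equation. That equation carries the whole boundary layer, so the boundary plays no role in the stochastic estimates. The proof needs weaker assumptions than the original one and gives a pathwise error bound.

**Keywords:** Homogenisation, central limit theorem, boundary layer, cumulants.

## 1 Introduction

Let $D=[0,1]^d$ with $d\in\{1,2,3\}$, let $D_T=[0,T]\times D$, and write $L=\partial_t-\Delta$. We study the equation
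$$
Lu_\varepsilon=H(u_\varepsilon)+G(u_\varepsilon)\eta_\varepsilon,\qquad u_\varepsilon(0,\cdot)=u_0,\qquad \eta_\varepsilon(t,x)=\varepsilon^{-1}\eta(\varepsilon^{-2}t,\varepsilon^{-1}x),\tag{1.1}
$$
on $D_T$, with homogeneous Dirichlet or Neumann boundary conditions. Here $\eta$ is a centred stationary random field, which may be non-Gaussian and distribution-valued. Its joint cumulants are denoted by $\kappa_p$.

For linear $G$ and $H=0$, homogenisation of such equations was studied in [Bal, PP, HPP], and fluctuations in [Bal, GB]. The semilinear problem (1.1) was solved by Hairer and Pardoux [HP], whose proof is the only one we know of. It uses regularity structures [H], their renormalisation theory [BHZ, CH, BCCH], and a refinement of the boundary calculus of [GH]. The proof given here uses none of these tools.

Let $P$ be the heat kernel on the whole space, extended by zero to negative times, and write $z=(t,x)$. Set
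$$
\begin{aligned}
c_0&=\int P(-z)\kappa_2(0,z)\,dz,& c_2&=\iint P(-z)P(-z')\kappa_3(0,z,z')\,dz\,dz',\\
c_1&=\int P(-z)\,x\,\kappa_2(0,z)\,dz,& c_3&=\iint P(-z)P(z-z')\kappa_3(0,z,z')\,dz\,dz'.
\end{aligned}\tag{1.2}
$$
For a face $F$ of $D$ with inner unit normal $e$, let $R$ be the reflection in the hyperplane $\{\langle x,e\rangle=0\}$, let $z_s=(0,se)$, and set
$$
Q_F(s)=\int_{\langle x,e\rangle>0}P(z_s-Rz)\big(\kappa_2(z_s,z)-\kappa_2(z_s,Rz)\big)\,dz,\qquad c|_F=\int_0^\infty Q_F(s)\,ds.\tag{1.3}
$$
This defines the same function $c$ on $\partial D$ as in [HP, §5.5]. We also set
$$
H_\eta=H+c_0GG',\qquad \Psi(u,p)=\tfrac12c_2(G^2G'')(u)+c_3(GG'^2)(u)+G'(u)^2\langle c_1,p\rangle .
$$

Let $K(z,z')$ be the heat kernel of $D$ with the chosen boundary condition, and write
$$
\mathcal Kg(z)=\int_{D_T}K(z,z')g(z')\,dz',\qquad \mathcal K_\partial g(z)=\int_{[0,T]\times\partial D}K(z,z')g(z')\,dz'.
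$$
The homogenised solution is defined by
$$
u^{(0)}=e^{t\Delta}u_0+\mathcal KH_\eta(u^{(0)}),
$$
and we abbreviate $b=H_\eta'(u^{(0)})$. For $d=1$ we put $u^{(1)}=0$. For $d\ge2$ we define $u^{(1)}$ by
$$
u^{(1)}=\mathcal K\big(bu^{(1)}+\Psi(u^{(0)},\nabla u^{(0)})\big)+\mathcal K_\partial\big(c\,GG'(u^{(0)})\big).\tag{1.4}
$$
In the Dirichlet case $\mathcal K_\partial=0$. In the Neumann case the last term prescribes the outer normal derivative $c\,GG'(u^{(0)})$.

Finally, let $\xi$ be a space-time white noise, put $\xi_\varepsilon=\varepsilon^{-d/2}\eta_\varepsilon$, and let $v$ and $v_\varepsilon$ solve the linear equations
$$
v=\mathcal K\big(bv+G(u^{(0)})\xi\big),\qquad v_\varepsilon=\mathcal K\big(bv_\varepsilon+G(u^{(0)})\xi_\varepsilon\big).\tag{1.5}
$$
All Hölder spaces below are parabolic. The following statement contains [HP, Theorem 1.2].

**Theorem 1.1.** *Let $G\in\mathcal C^3$ and $H\in\mathcal C^2$, and let $\eta$ satisfy Assumption 2.1. Suppose that the extension of $u_0$ by odd (Dirichlet) or even (Neumann) reflections is of class $\mathcal C^2$, and that $u^{(0)}$ does not explode on $[0,T]$. Then, for every $\alpha<1-\frac d2$,*
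$$
\varepsilon^{-d/2}\big(u_\varepsilon-u^{(0)}-\varepsilon u^{(1)}\big)\longrightarrow v\qquad\text{in law in }\mathcal C^\alpha(D_T).
$$

We deduce it from a pathwise estimate. Write $\|\cdot\|_\alpha$ for the Hölder norm and $\|\cdot\|_0$ for the supremum norm. Put $\sigma=\frac12$ if $d=1$ and $\sigma=0$ if $d\ge2$.

**Theorem 1.2.** *Under the same assumptions, for every $p\ge1$, the following holds with probability $1-O(\varepsilon^p)$. The solution $u_\varepsilon$ exists on $[0,T]$ and satisfies*
$$
\|u_\varepsilon-u^{(0)}\|_0\le\varepsilon^{1/3},\qquad \big\|u_\varepsilon-u^{(0)}-\varepsilon u^{(1)}-\varepsilon^{d/2}v_\varepsilon\big\|_\sigma\le\varepsilon^{d/2+1/6}.
$$

*Proof of Theorem 1.1.* Since $\alpha<\sigma$, Theorem 1.2 reduces the claim to the convergence of $v_\varepsilon$ to $v$, which is Proposition 5.5. ∎

**Remark 1.3.** In [HP], the functions $G$, $H$ and the extension of $u_0$ are of class $\mathcal C^5$, $\mathcal C^4$ and $\mathcal C^3$. That paper also assumes bounds on the derivatives of the cumulants and, for $d\ge2$, that $\eta$ is a function with enough moments. We need none of this. We neither use nor reprove its separate law of large numbers for merely Hölder continuous $u_0$.

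**Remark 1.4.** The introduction of [HP] displays the constants (1.2) with the argument of each $P$ negated. This leaves $c_0$ unchanged but, for example, changes the sign of $c_1$. In [HP, §4.3] the constants are used as expectations such as $c_2=\mathbf E[\eta(0)(P*\eta)(0)^2]$. These expectations are given by (1.2), so we take (1.2) as the intended definition.

Here is the idea of the proof. The noise $\eta_\varepsilon$ has size about $\varepsilon^{-1/4}$ in $\mathcal C^{-3/4}$, a space in which Young's product is available. The first Picard iterate $X\approx\mathcal K(G(u^{(0)})\eta_\varepsilon)$ has size about $\lambda=\varepsilon^{1-\sigma}$. Since $\varepsilon^{-1/4}\lambda^2\ll\varepsilon^{d/2}$, a short expansion reaches the scale of the fluctuations. We use
$$
u_\varepsilon=\bar u+X+Z+(1+Y)w .
$$
The deterministic function $\bar u$ depends on $\varepsilon$ and is chosen so that the expectations of the quadratic and cubic terms cancel exactly, also near the boundary. The term $Z$ is the centred second iterate. The factor $1+Y$ removes the only large term from the equation for $w$. All the stochastic terms are then estimated with absolute values on the kernels, so their lack of translation invariance does not matter.

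The individual devices have precedents.

- Subtracting explicit iterates goes back to [DD].
- A multiplicative corrector, in exponential form, is combined with Young's estimate for linear equations in [HPP] and [HL]. The former is the work closest to our method.
- The equation for $\bar u$ is a nonlinear version of the classical smoothing approximation for the mean field in a random medium [Ke].
- Bounding cumulant expansions by Weinberg's power counting [We] follows [HS, HQ].
- The form of the boundary layer and its computation by reflection are due to [HP].

Section 2 states the assumption on the noise. Section 3 is deterministic and expands $\bar u$. Section 4 proves Theorem 1.2, using stochastic bounds established in Section 5. Appendix A proves the standard analytic estimates in the form we need.

**Notation.** We use $|x|=\max_i|x_i|$ and the parabolic distance $\|z\|=|t|^{1/2}\vee|x|$. For $\alpha\in(0,1)$, $\|a\|_\alpha$ is the sum of $\|a\|_0$ and the Hölder seminorm $[a]_\alpha$ for this distance. For $\alpha\in(1,2)$,
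$$
\|a\|_\alpha=\|a\|_0+\|\nabla a\|_{\alpha-1}+\sup_{x,\,t\ne t'}\frac{|a(t,x)-a(t',x)|}{|t-t'|^{\alpha/2}} .
$$
A *box* of side $\ell\in\{1,\frac12,\frac14,\dots\}$ is a cell of the grid $\ell^2\mathbf Z\times\ell\mathbf Z^d$. For $\beta\in(0,1)$ and an integrable function $g$ on $D_T$, extended by zero, we set
$$
\|g\|_{-\beta}=\sup_B\ell_B^{\,\beta}\,|\langle g\rangle_B| ,
$$
where $\langle g\rangle_B$ is the average of $g$ over the box $B$ of side $\ell_B$. Norms of this type appear in [HPP, Bo]. This norm decreases with $\beta$, is at most $\|g\|_0$, and dominates the usual $\mathcal C^{-\beta}$ norm (see Appendix A).

## 2 Assumptions on the Noise

Fix $\delta\in(0,\frac12)$, and put $\underline c=\frac12-\delta$, $\overline c=\frac{d+2}2+\delta$ and
$$
\rho(z)=\|z\|^{-\underline c}\wedge\|z\|^{-\overline c}.
$$
Then $\rho\in L^2(\mathbf R^{d+1})$, and $\rho(z)\le\|z\|^{-a}$ for every $a\in[\underline c,\overline c]$.

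**Assumption 2.1.** The field $\eta$ is a centred stationary random distribution whose pairings with test functions have moments of all orders. Its cumulants are functions $\kappa_p$, continuous where their arguments are distinct. They satisfy $\int\kappa_2(0,z)\,dz=1$ and, for $p\ge2$,
$$
|\kappa_p(z_1,\dots,z_p)|\le C_p\sum_\pi\prod_{i=1}^p\rho(z_i-z_{\pi(i)}),\tag{2.1}
$$
where $\pi$ runs over the permutations of $\{1,\dots,p\}$ consisting of a single cycle.

### 2.1 Comparison with coalescence trees

In [HP, §2.1], a generic configuration $(z_1,\dots,z_p)$ is assigned a rooted binary tree with leaves $1,\dots,p$. Each interior node $A$ carries a length $\ell_A$, and $\|z_i-z_j\|\asymp\ell_{i\wedge j}$, where $i\wedge j$ is the last common ancestor of $i$ and $j$. Viewing $\rho$ as a function of the distance, the hypothesis made there includes the bound
$$
|\kappa_p(z_1,\dots,z_p)|\lesssim\rho(\ell_{\rm root})\prod_{A\text{ interior}}\rho(\ell_A).
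$$
Draw the tree in the plane and list its leaves from left to right as $i_1,\dots,i_p$. The nodes $i_k\wedge i_{k+1}$, $k<p$, run through each interior node once, and $i_p\wedge i_1$ is the root. The right-hand side is therefore comparable to one of the terms in (2.1). Thus the hypothesis of [HP] implies Assumption 2.1.

### 2.2 Two consequences

For nonnegative Hilbert–Schmidt kernels $A_1,\dots,A_p$ on $L^2(m)$, with $p\ge2$ and $y_{p+1}=y_1$, we have
$$
\int\prod_{i=1}^pA_i(y_i,y_{i+1})\,m(dy_i)=\operatorname{tr}(A_1\cdots A_p)\le\|A_1\|_{\rm HS}\|A_2\|_{\rm HS}\prod_{i\ge3}\|A_i\|_{\rm op}\le\prod_i\|A_i\|_{\rm HS}.\tag{2.2}
$$
Let $\varrho$ be a smooth probability density supported in the unit ball, and let $\varrho_\mu(z)=\mu^{-d-2}\varrho(\mu^{-2}t,\mu^{-1}x)$.

**Lemma 2.2.** *The fields $\eta^\mu=\eta*\varrho_\mu$ satisfy Assumption 2.1 with constants independent of $\mu\in(0,1]$.*

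*Proof.* By (2.2) with $m(dy)=\varrho_\mu(y)\,dy$, it suffices to show that
$$
\iint\rho^2(z-y+y')\varrho_\mu(y)\varrho_\mu(y')\,dy\,dy'\lesssim\rho^2(z).
$$
If $\|z\|\ge4\mu$, this holds because $\|z-y+y'\|\ge\|z\|/2$. Otherwise the left-hand side is $\lesssim\mu^{-2\underline c}\lesssim\rho^2(z)$. ∎

We write $\kappa_p^\varepsilon$ for the cumulants of $\eta_\varepsilon$.

**Lemma 2.3.** *For $0\le q\le d$,*
$$
\int\|y\|^{q-d}\,|\kappa_2^\varepsilon(0,y)|\,dy\lesssim\varepsilon^q.\tag{2.3}
$$
*For $q=0$, and also for $q=\frac34$ if $d\ge2$,*
$$
\iint\frac{(\|y\|+\|y'\|)^q}{\|y\|^d\|y'\|^d}\,|\kappa_3^\varepsilon(0,y,y')|\,dy\,dy'\lesssim\varepsilon^{1+q}.\tag{2.4}
$$

*Proof.* By scaling we may take $\varepsilon=1$. The first bound follows from $|\kappa_2(0,\cdot)|\lesssim\rho^2$.

For the second, put $k(y)=\|y\|^{-d}(1+\|y\|)^q\rho(y)$. By (2.1) and Young's convolution inequality, the integral is at most a constant times
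$$
\iint k(y)k(y')\rho(y-y')\,dy\,dy'\le\|k\|_{L^{4/3}}^2\|\rho\|_{L^2}.
$$
This is finite because $\frac43(d+\underline c)<d+2<\frac43(d+\overline c-q)$. ∎

**Convention.** In Sections 3, 4.1, 4.2 and 5.1 we assume that $G$ and $H$ have compact support, and that the noise is one of the smooth fields of Lemma 2.2. Implicit constants depend on the noise only through $\delta$ and the constants $C_p$. Both restrictions are removed in Section 4.3.

## 3 The Averaged Equation

For bounded functions $a,U$ on $D_T$, define
$$
\begin{aligned}
\mathcal Ma(z)&=\int_{D_T}K(z,z')\kappa_2^\varepsilon(z,z')a(z')\,dz',\\
\mathcal N(U)(z)&=\iint_{D_T^2}\kappa_3^\varepsilon(z,z',z'')K(z,z')\Big[\tfrac12G''(U(z))\,G(U(z'))\,K(z,z'')\\
&\hspace{9em}+G'(U(z))\,G'(U(z'))\,K(z',z'')\Big]G(U(z''))\,dz'dz''.
\end{aligned}
$$
The *averaged equation* is
$$
\bar u=e^{t\Delta}u_0+\mathcal K\mathcal F(\bar u),\qquad \mathcal F(U)=H(U)+G'(U)\,\mathcal M(G(U))+\mathcal N(U).\tag{3.1}
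$$
Since $|K(z,z')|\lesssim\|z-z'\|^{-d}$, Lemma 2.3 gives $|\mathcal N(U)|\lesssim\varepsilon$. It also shows that $\mathcal F$ is bounded and Lipschitz on $L^\infty(D_\tau)$, uniformly in $\varepsilon\le1$ and $\tau\le T$. Hence (3.1) has a unique solution. By Gronwall's inequality and Lemma A.1(b), every continuous $U$ satisfies
$$
\|\bar u-U\|_\sigma\lesssim\|e^{t\Delta}u_0+\mathcal K\mathcal F(U)-U\|_\sigma.\tag{3.2}
$$
We also have
$$
\|\bar u\|_{7/4}+\|u^{(0)}\|_{7/4}+\|u^{(1)}\|_{3/4}\lesssim1 .
$$
This follows from Lemma A.1(b), except for the last term in (1.4). For that term, use (A.2) and the fact that $[0,T]\times\partial D$ has parabolic dimension $d+1>d+\frac34$.

The aim of this section is the following expansion.

**Proposition 3.1.** *One has $\|\bar u-u^{(0)}\|_\sigma\lesssim\varepsilon^{3/4}$ and $\|\bar u-u^{(0)}-\varepsilon u^{(1)}\|_\sigma\lesssim\varepsilon^{d/2+1/4}$.*

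### 3.1 Expansion in the bulk

Put $\mathfrak d_1(z)=\sqrt t\wedge\operatorname{dist}(x,\partial D)$ and $\omega=(\varepsilon/\mathfrak d_1)^{3/4}$, so that $\omega\ge\varepsilon^{3/4}$. The average of $\mathfrak d_1^{-3/4}$ over a box of side $\ell$ is $O(\ell^{-3/4})$. Therefore
$$
|g|\le\omega\quad\Longrightarrow\quad\|g\|_{-3/4}\lesssim\varepsilon^{3/4}.\tag{3.3}
$$
We set $K(z,z')=0$ for $z'\notin D_T$. By (A.3), for all $z\in D_T$ and $z'\in\mathbf R^{d+1}$,
$$
|K(z,z')-P(z-z')|\lesssim\|z-z'\|^{3/4-d}\,\mathfrak d_1(z)^{-3/4}.\tag{3.4}
$$

**Lemma 3.2.** *In every dimension,*

(a) $\ |\mathcal Ma-c_0a|\lesssim\omega\,\|a\|_{3/4}$,

(b) $\ \|\mathcal Ma-c_0a\|_{-3/4}\lesssim\varepsilon^{3/4}\|a\|_0$.

*If $d\ge2$, then also*

(c) $\ |\mathcal Ma-a\,\mathcal M1-\varepsilon\langle c_1,\nabla a\rangle|\lesssim\varepsilon\omega\,\|a\|_{7/4}$,

(d) $\ |\mathcal N(U)-\varepsilon\Psi(U,0)|\lesssim\varepsilon\omega\,(1+\|U\|_{3/4})$.

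*Proof.* (a) In the definition of $\mathcal Ma(z)$, replace $a(z')$ by $a(z)$ and then $K$ by $P$. The result is $c_0a(z)$. By (3.4) and (2.3) with $q=\frac34$, the two errors are $O(\varepsilon^{3/4}[a]_{3/4})$ and $O(\omega\|a\|_0)$.

(b) Let $m(y)=P(y)\kappa_2^\varepsilon(0,y)$, which has integral $c_0$, and extend $a$ by zero. As in (a), $\mathcal Ma=m*a+O(\omega\|a\|_0)$, and (3.3) handles the error. Let $B'$ be the intersection of $D_T$ with a box of side $\ell$. The symmetric difference of $B'$ and $B'-y$ has volume $\lesssim\ell^{d+2}(1\wedge\|y\|/\ell)$. Hence
$$
\ell^{-d-2}\Big|\int_{B'}(m*a-c_0a)\Big|\lesssim\|a\|_0\int|m(y)|\,(\|y\|/\ell)^{3/4}dy\lesssim\|a\|_0\,(\varepsilon/\ell)^{3/4}.
$$

(c) Write $a(z')-a(z)=\langle\nabla a(z),x'-x\rangle+O(\|a\|_{7/4}\|z-z'\|^{7/4})$. With $P$ in place of $K$, the linear term contributes exactly $\varepsilon\langle c_1,\nabla a(z)\rangle$. Both errors are bounded using (3.4) and (2.3) with $q=\frac74\le d$.

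(d) Replacing $U(z')$ and $U(z'')$ by $U(z)$, and then each $K$ by $P$, gives $\varepsilon\Psi(U(z),0)$. Let $h$ be the diameter of $\{z,z',z''\}$. Relative to the bound obtained from $|K(y,y')|\lesssim\|y-y'\|^{-d}$, the error of the first replacement gains a factor $h^{3/4}\|U\|_{3/4}$.

The error of the second gains a factor $(h/\mathfrak d_1(z))^{3/4}$. This is trivial if $h\ge\mathfrak d_1(z)/2$. Otherwise $\mathfrak d_1(z')\ge\mathfrak d_1(z)/2$, and it follows from (3.4) applied at $z$ and at $z'$. We conclude by (2.4) with $q=\frac34$. ∎

### 3.2 Boundary term

**Lemma 3.3.** *If $d\ge2$ and $\|a\|_{3/4}\lesssim1$, then*
$$
\big\|\mathcal K\big(a\,(\mathcal M1-c_0)\big)-\varepsilon\,\mathcal K_\partial(ca)\big\|_0\lesssim\varepsilon^{7/4}.
$$

*Proof.* For a face $F$, let $R_F$ be the reflection in the hyperplane containing $F$. Let $K_F(z,z')=P(z-z')\pm P(z-R_Fz')$ if $x'$ lies on the same side of this hyperplane as $D$, and $K_F(z,z')=0$ otherwise. The sign is $+$ in the Neumann case and $-$ in the Dirichlet case. As for (A.3),
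$$
|K_F(z,z')-P(z-z')|\lesssim\big(\|z-z'\|+\operatorname{dist}(x,F)\big)^{-d}.\tag{3.5}
$$
By stationarity and scaling, there is a function $q_F$ independent of $\varepsilon$ such that
$$
\int_{\mathbf R^{d+1}}\big(K_F(z,z')-P(z-z')\big)\kappa_2^\varepsilon(z,z')\,dz'=q_F\big(\operatorname{dist}(x,F)/\varepsilon\big).
$$
By (3.5) and (2.3), $|q_F(s)|\lesssim(1+s)^{-d}$. In the Neumann case, reflecting the part of the integral that lies beyond $F$ shows that $q_F=Q_F$.

We first separate the faces. Let $\mathfrak d_2(z)$ be the minimum of $\sqrt t$ and the distance from $x$ to the faces of codimension two, and let $F$ be a face nearest to $x$. All other faces, and all reflected copies of $D$ other than $D$ and $R_FD$, are at distance at least $\mathfrak d_2(z)$ from $x$. So the argument for (A.3) gives $|K-K_F|\lesssim(\|z-z'\|+\mathfrak d_2(z))^{-d}$. By (3.5), the same bound holds for $K_{F'}-P$ when $F'\ne F$. Using (2.3) with $q=\frac74$, we obtain
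$$
\mathcal M1(z)-c_0=\sum_Fq_F\big(\operatorname{dist}(x,F)/\varepsilon\big)+O\big((\varepsilon/\mathfrak d_2(z))^{7/4}\big).
$$
Now $\mathfrak d_2$ is the distance to a set of parabolic codimension two, so the average of $\mathfrak d_2^{-7/4}$ over a box of side $\ell$ is $O(\ell^{-7/4})$. Summing over dyadic annuli around $z$ gives
$$
\int_{D_T}\|z-z'\|^{-d}\,\mathfrak d_2(z')^{-7/4}dz'\lesssim\sum_\ell\ell^{1/4}\lesssim1 .
$$
The error term therefore contributes $O(\varepsilon^{7/4})$.

It remains to treat one face $F$. Fix $z$, and let $I(y)$ be the integral of $K(z,z')a(z')$ over the slice $\{z'\in D_T:\operatorname{dist}(x',F)=y\}$. The kernel $K$ is a product of heat kernels $k_t$ of the unit interval. These have mass at most one and satisfy
$$
k_t\lesssim t^{-1/2},\qquad |k_t(x,y)-k_t(x,y')|\lesssim|y-y'|^{3/4}\,t^{-7/8}.
$$
Hence $|I(0)|\lesssim1$ and $|I(y)-I(0)|\lesssim y^{3/4}$. Since $\int_0^\infty s^{3/4}|q_F(s)|\,ds\lesssim1$, it follows that
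$$
\int_0^1q_F(y/\varepsilon)I(y)\,dy=\varepsilon I(0)\int_0^\infty q_F(s)\,ds+O(\varepsilon^{7/4}).
$$
In the Neumann case the main terms add up to $\varepsilon\mathcal K_\partial(ca)(z)$. In the Dirichlet case $I(0)=0$ and $\mathcal K_\partial=0$. ∎

*Proof of Proposition 3.1.* Lemma 3.2(a) and $|\mathcal N|\lesssim\varepsilon$ give $\mathcal F(u^{(0)})=H_\eta(u^{(0)})+O(\omega)$. The first bound follows from (3.2), (3.3) and Lemma A.1(b). For $d=1$ the two bounds coincide.

For $d\ge2$ take $U=u^{(0)}+\varepsilon u^{(1)}$. Since $\|G(U)-G(u^{(0)})\|_{3/4}\lesssim\varepsilon$, Lemma 3.2(a) gives
$$
G'(U)\,(\mathcal M-c_0)G(U)=G'(u^{(0)})\,(\mathcal M-c_0)G(u^{(0)})+O(\varepsilon\omega).
$$
Combining this with Lemma 3.2(c), (d) and a Taylor expansion of $H_\eta(U)$, we find
$$
\mathcal F(U)=H_\eta(u^{(0)})+\varepsilon bu^{(1)}+\varepsilon\Psi(u^{(0)},\nabla u^{(0)})+GG'(u^{(0)})\,(\mathcal M1-c_0)+O(\varepsilon\omega).
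$$
Apply $\mathcal K$, and use Lemma 3.3, (3.3) and (1.4). The right-hand side of (3.2) is then $O(\varepsilon^{7/4})$, and $\frac74\ge\frac d2+\frac14$. ∎

## 4 Central Limit Theorem

Recall that $\lambda=\varepsilon^{1-\sigma}$. In each of the dimensions $1$, $2$ and $3$,
$$
\varepsilon^{d/2}\le\lambda\le\varepsilon^{1/2},\qquad \varepsilon^{3/4}\lambda\le\varepsilon^{-1/4}\lambda^2\le\varepsilon^{d/2+1/4}.\tag{4.1}
$$

### 4.1 Decomposition of the solution

Let $g_k=G^{(k)}(\bar u)$ for $k=0,1,2$. These functions are deterministic, and $\|g_k\|_{4/5}\lesssim1$. Define
$$
X_0=\mathcal K\big(G(u^{(0)})\eta_\varepsilon\big),\quad X=\mathcal K(g_0\eta_\varepsilon),\quad Y=\mathcal K(g_1\eta_\varepsilon),\quad Z=\mathcal K\big(g_1(X\eta_\varepsilon-\mathcal Mg_0)\big),
$$
and the recentred cubic term
$$
\Theta=\big(g_1Z+\tfrac12g_2X^2\big)\eta_\varepsilon-g_1\mathcal M(g_1X)-g_2X\,\mathcal Mg_0-\mathcal N(\bar u).\tag{4.2}
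$$
We write $A\prec B$ if $\|A\|_{L^p(\Omega)}\lesssim\varepsilon^{-\nu}B$ for all $p<\infty$ and $\nu>0$. The following bounds are proved in Section 5.

**Proposition 4.1.** *One has*
$$
\begin{gathered}
\|X\|_\sigma+\|Y\|_\sigma\prec\lambda,\qquad \|X\|_{4/5}+\|Y\|_{4/5}\prec\varepsilon^{1/5},\qquad \|X-X_0\|_\sigma\prec\varepsilon^{3/4}\lambda,\\
\|Z\|_\sigma\prec\lambda^2,\qquad\|Z\|_{4/5}\prec\lambda,\qquad \|\eta_\varepsilon\|_{-3/4}\prec\varepsilon^{-1/4},\\
\|X\eta_\varepsilon-\mathcal Mg_0\|_{-3/4}+\|Y\eta_\varepsilon-\mathcal Mg_1\|_{-3/4}\prec\varepsilon^{-1/4}\lambda,\\
\|\Theta\|_{-3/4}\prec\varepsilon^{-1/4}\lambda^2,\qquad\|X_0\|_{-3/4}\prec\varepsilon^{d/2}.
\end{gathered}
$$

Fix a small $\nu>0$. We work on the event that each of these bounds $A\prec B$ holds in the form $A\le\varepsilon^{-\nu}B$. By Markov's inequality, this event has probability $1-O(\varepsilon^p)$ for every $p$. For small $\varepsilon$ we then have $\|Y\|_0\le\frac12$, and we define $\phi$, $r$ and $w$ by
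$$
u_\varepsilon=\bar u+\phi,\qquad\phi=X+Z+r,\qquad r=(1+Y)w.\tag{4.3}
$$
Both $r$ and $Y$ are images of bounded functions under $\mathcal K$. So they lie in the parabolic Sobolev space $W^{2,1}_2(D_T)$, have continuous gradients, vanish at $t=0$ and satisfy the boundary condition. The function $w$ inherits these properties, and $Lw$ is bounded. By uniqueness for the heat equation, $w=\mathcal K(Lw)$.

Subtracting the equations for $\bar u$, $X$ and $Z$ from (1.1) gives
$$
Lr=H(u_\varepsilon)-H(\bar u)+\big(G(u_\varepsilon)-g_0-g_1X\big)\eta_\varepsilon-\mathcal N(\bar u).
$$
We expand $G(u_\varepsilon)-g_0-g_1X=g_1Z+\frac12g_2X^2+g_1r+g_2Xr+\Gamma$, where
$$
\Gamma=\big[G(\bar u+\phi)-g_0-g_1\phi-\tfrac12g_2\phi^2\big]+g_2XZ+\tfrac12g_2(Z+r)^2.\tag{4.4}
$$
On the other hand, the Leibniz rule gives
$$
Lr=(1+Y)Lw+g_1w\eta_\varepsilon-2\langle\nabla Y,\nabla w\rangle .
$$
The large term $g_1w\eta_\varepsilon$ cancels between the two expressions for $Lr$. Using (4.2), we are left with
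$$
\begin{aligned}
Lw={}&\big[H(u_\varepsilon)-H(\bar u)\big]+\big[g_1\mathcal M(g_1X)+g_2X\,\mathcal Mg_0\big]+\big[g_1w\,Y\eta_\varepsilon+g_2r\,X\eta_\varepsilon\big]\\
&+\big[\Theta+\Gamma\eta_\varepsilon\big]+\big[2\langle\nabla Y,\nabla w\rangle-Y\,Lw\big].
\end{aligned}\tag{4.5}
$$

### 4.2 Bound on the remainder

Let $N(\tau)=\|\mathbf 1_{t\le\tau}Lw\|_{-3/4}$. By Lemma A.1(d), $N$ is continuous and $N(0)=0$. Let $\tau\in(0,T]$ be any time such that
$$
N(\tau)\le\varepsilon^{d/2-2\nu}.\tag{4.6}
$$
All norms are now taken on $D_\tau$. By Lemma A.1(d), this affects the bounds of Proposition 4.1 only by a constant factor. We write $A\preceq B$ if $A\lesssim\varepsilon^{-C\nu}B$ for a numerical constant $C$, and
$$
f_1\approx f_2\qquad\text{if}\qquad\|f_1-f_2\|_{-3/4}\preceq\varepsilon^{d/2+1/5}.
$$
The Schauder estimate, (4.6) and (4.1) give
$$
\|w\|_{5/4}+\|r\|_{4/5}\preceq\varepsilon^{d/2},\qquad\|\phi\|_0\preceq\lambda,\qquad\|\phi\|_{4/5}\preceq1,\qquad\|Z\|_\sigma+\|Yw\|_\sigma\preceq\lambda^2.\tag{4.7}
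$$
We treat the five brackets in (4.5) in turn, using (4.1) and Young's estimate, Lemma A.1(a), throughout.

1. By Taylor's formula and (4.7), $H(u_\varepsilon)-H(\bar u)-H'(\bar u)(X+w)$ has supremum norm $\preceq\lambda^2$. So the first bracket is $\approx H'(\bar u)(X+w)$.

2. By Lemma 3.2(b), $g_1\mathcal M(g_1X)\approx c_0g_1^2X$. By Lemma 3.2(a) and (3.3), $g_2X\mathcal Mg_0\approx c_0g_0g_2X$. In both cases the error is $\lesssim\varepsilon^{3/4}\|X\|_0$.

3. By Proposition 4.1 and Lemma 3.2(b),
$$
\|Y\eta_\varepsilon-c_0g_1\|_{-3/4}+\|X\eta_\varepsilon-c_0g_0\|_{-3/4}\preceq\varepsilon^{1/4}.
$$
By (4.7), the third bracket is therefore $\approx c_0g_1^2w+c_0g_0g_2r\approx c_0(g_1^2+g_0g_2)w$.

4. View the first term of (4.4) as a function of the two real variables $(\bar u,\phi)$. This function and its first derivatives are $O(\phi^2)$. Hence
$$
\|\Gamma\|_{4/5}\lesssim\|\phi\|_0^2\big(1+\|\phi\|_{4/5}\big)+\|X\|_0\|Z\|_{4/5}+\|X\|_{4/5}\|Z\|_0+\|Z+r\|_{4/5}^2\preceq\lambda^2 .
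$$
Thus $\|\Theta+\Gamma\eta_\varepsilon\|_{-3/4}\preceq\varepsilon^{-1/4}\lambda^2$, and the fourth bracket is $\approx0$.

5. By Lemma A.1(a) and (c),
$$
\|\langle\nabla Y,\nabla w\rangle\|_{-1/5}+\|Y\,Lw\|_{-3/4}\lesssim\|Y\|_{4/5}\big(\|\nabla w\|_{1/4}+\|Lw\|_{-3/4}\big)\preceq\varepsilon^{d/2+1/5}.
$$
So the last bracket is $\approx0$.

Now $H'(\bar u)+c_0(g_1^2+g_0g_2)=H'_\eta(\bar u)$, which equals $b+O(\varepsilon^{3/4})$ by Proposition 3.1. Using also the bound on $X-X_0$, we conclude that
$$
Lw\approx H_\eta'(\bar u)(X+w)\approx b\,(X_0+w).
$$
By (1.5), the function $w_0=\varepsilon^{d/2}v_\varepsilon-X_0$ satisfies $w_0=\mathcal K(b(X_0+w_0))$. Applying Lemma A.1(e) to $w_0$ and to $w-w_0$ gives
$$
\|Lw_0\|_{-3/4}\lesssim\varepsilon^{d/2-\nu},\qquad\|L(w-w_0)\|_{-3/4}\preceq\varepsilon^{d/2+1/5}.\tag{4.8}
$$
If $\nu$ and then $\varepsilon$ are small enough, independently of $\tau$, this yields $N(\tau)\le\frac12\varepsilon^{d/2-2\nu}$. By continuity of $N$, the bound (4.6) therefore holds for all $\tau\le T$, and so do (4.7) and (4.8).

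Finally,
$$
u_\varepsilon-\bar u-\varepsilon^{d/2}v_\varepsilon=(X-X_0)+Z+Yw+(w-w_0),
$$
and each term on the right is $\preceq\varepsilon^{d/2+1/5}$ in the norm $\|\cdot\|_\sigma$. Also $\|u_\varepsilon-\bar u\|_0\preceq\lambda\le\varepsilon^{1/2}$. Together with Proposition 3.1, this proves Theorem 1.2 under the convention of Section 2.2.

### 4.3 Removal of the cutoffs

*Proof of Theorem 1.2.* Modify $G$ and $H$ outside the $1$-neighbourhood of the range of $u^{(0)}$ so that they have compact support. This does not change $u^{(0)}$, $u^{(1)}$ or $v_\varepsilon$. On the event described in the theorem, the solution of the modified equation solves the original one. It is therefore enough to treat the modified equation.

Fix $\varepsilon$ and let $\eta^\mu$ be as in Lemma 2.2. By Corollary 5.3, $\|\eta^\mu_\varepsilon\|_{-2/3}$ is bounded in probability as $\mu\to0$. By Lemma 5.4, each box average of $\eta^\mu_\varepsilon$ converges in $L^2(\Omega)$. Hence $\eta^\mu_\varepsilon\to\eta_\varepsilon$ in probability in the completion $\mathcal E$ of $L^\infty(D_T)$ for the norm $\|\cdot\|_{-3/4}$.

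By Lemma A.1(a) and (b), the map $(U,f)\mapsto\mathcal K(H(U)+G(U)f)$ extends to a locally Lipschitz map $\mathcal C^{4/5}\times\mathcal E\to\mathcal C^{5/4}$, with linear growth in $U$. Since $\frac54>\frac45$, Picard iteration on short time intervals gives a unique solution on $[0,T]$, which depends continuously on $f$. For $f=\eta_\varepsilon$ this is the solution of (1.1), with the product taken in Young's sense. It is the ordinary mild solution when $\eta\in L^p_{\rm loc}$ with $p\ge\frac43(d+2)$, as in [HP] for $d\ge2$, because then $\|f\|_{-3/4}\le\|f\|_{L^p}$.

By Lemma 2.2 and dominated convergence, the constants (1.2) and (1.3) of $\eta^\mu$ converge to those of $\eta$. Consequently the functions $u_\varepsilon$, $u^{(0)}$, $u^{(1)}$ and $v_\varepsilon$ built from $\eta^\mu$ converge uniformly, in probability, to those built from $\eta$. The estimates of Section 4.2 are uniform in $\mu$, and $\|\cdot\|_\sigma$ is lower semicontinuous under uniform convergence. They therefore pass to the limit. ∎

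## 5 Stochastic Bounds

### 5.1 Power counting

The first lemma is Weinberg's criterion [We], for which we include a short proof.

**Lemma 5.1.** *Let $(V,E)$ be a finite multigraph without loops, with a distinguished vertex $0$ and weights $a_e\ge0$. Suppose that*
$$
\sum_{e\subset A}a_e<(d+2)(|A|-1)\qquad\text{for all }A\subset V\text{ with }|A|\ge2.\tag{5.1}
$$
*Write $|e|=\|z_i-z_j\|$ for $e=\{i,j\}$. Then the integral of $\prod_{e\in E}|e|^{-a_e}$ over $z_i\in D_T$, $i\ne0$, is bounded uniformly in $z_0\in D_T$.*

*Proof.* Choose $a<d+2$ such that $\sum_{e\subset A}a_e\le a(|A|-1)$ for all nonempty $A$. Given distinct points $z_i$, let $\mathcal T$ be a minimal spanning tree of the complete graph on them. Let $\mathcal T_s$ be the forest formed by its edges of length at most $s$. Two points at distance at most $s$ lie in the same component of $\mathcal T_s$. Summing over the components, we get
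$$
\sum_{e\in E,\ |e|\le s}a_e\le a\,\#\{e\in\mathcal T:|e|\le s\}.
$$
Integrating against $ds/s$ over $(0,\operatorname{diam}D_T)$ and exponentiating gives $\prod_{e\in E}|e|^{-a_e}\lesssim\prod_{e\in\mathcal T}|e|^{-a}$. For each of the finitely many trees $\mathcal T$, the right-hand side can be integrated leaf by leaf, since $a<d+2$. ∎

Write $\eta_i=\eta_\varepsilon(z_i)$, and let $\kappa_{ij}$ and $\kappa_{123}$ be the joint cumulants of these variables. Set
$$
W_1=\eta_1,\qquad W_2=\eta_1\eta_2-\kappa_{12},\qquad W_3=\eta_1\eta_2\eta_3-\kappa_{12}\eta_3-\kappa_{23}\eta_1-\kappa_{123}.
$$
Only cumulants of consecutive variables are subtracted.

**Lemma 5.2.** *Let $1\le j\le n\le3$, $\theta\in(\frac12,2-\sigma]$ and $z_0\in D_T$. Let $k$ be a deterministic function on $D_T^n$ with*
$$
|k(z_1,\dots,z_n)|\le\|z_0-z_j\|^{\theta-d-2}\prod_{i<n}\|z_i-z_{i+1}\|^{-d}.
$$
*Then $\big|\int kW_n\big|\prec\varepsilon^{\theta-1}\lambda^{n-1}$, uniformly in $k$ and $z_0$.*

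*Proof.* Let $p$ be even. The $p$th moment is an integral over $np$ variables, which we arrange in $p$ rows of length $n$. Call a set of two or more consecutive vertices of one row an *interval*.

Expand the product of the $p$ copies of $W_n$ and apply the moment–cumulant formula. The product of cumulants associated with a partition of the vertices then has the coefficient
$$
\prod_{\text{rows}}\big(1-\#\{\text{blocks that are intervals of this row}\}\big).
$$
Since $n\le3$, a row contains at most one such block. So only partitions in which no block is an interval remain. Since $\eta$ is centred, no block is a singleton either.

By (2.1), each remaining term is bounded by a constant times a sum of products over the vertices $i$, each factor involving only $z_i$ and $z_{\pi(i)}$. Here $\pi$ is a permutation whose cycles are the blocks. For any $a_i\in[\underline c,\overline c]$, the factor at $i$ is at most
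$$
\varepsilon^{a_i-1}\|z_i-z_{\pi(i)}\|^{-a_i}.
$$
For small $\nu>0$, take $a_i=\theta-\nu$ at the $j$th vertex of each row, and $a_i=2-\sigma-\nu$ at the other vertices. The resulting power of $\varepsilon$ is $(\varepsilon^{\theta-1-n\nu}\lambda^{n-1})^p$.

It remains to check (5.1). The graph consists of the *kernel edges*, which come from the bound on $k$ and form a tree rooted at $0$, and the *cumulant edges* $\{i,\pi(i)\}$ of weight $a_i<2-\sigma$. There are three cases.

- *$A$ contains $0$.* Assign to each $i\ne0$ its kernel edge towards the root and the edge $\{i,\pi(i)\}$. Their total weight is at most $d+2-\nu$. Every edge inside $A$ is assigned to a vertex of $A\setminus\{0\}$, so (5.1) holds.

- *$A$ is an interval.* It has at most three elements and is not a block, so it is not a union of blocks. Hence it contains at most $|A|-1$ cumulant edges. It contains $|A|-1$ kernel edges of weight $d$, so (5.1) holds.

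- *Otherwise,* $A$ contains at most $|A|-2$ kernel edges, all of weight $d$, and at most $|A|$ cumulant edges. Their total weight is less than
$$
d(|A|-2)+(2-\sigma)|A|\le(d+2)(|A|-1),
$$
because $d+2\sigma\ge2$. ∎

**Corollary 5.3.** *Let $1\le j\le n\le3$, and let $k$ be deterministic with $|k|\le\prod_{i<n}\|z_i-z_{i+1}\|^{-d}$. Let $J(z)$ be obtained from $kW_n$ by setting $z_j=z$ and integrating the other variables over $D_T$. Then, for $\beta\in(\frac12,1)$ and $\gamma\in[\sigma,1)$,*
$$
\|J\|_{-\beta}\prec\varepsilon^{\beta-1}\lambda^{n-1},\qquad\|\mathcal KJ\|_\gamma\prec\varepsilon^{1-\gamma}\lambda^{n-1}.
$$

*Proof.* If $B$ is a box of side $\ell$ and $z_0\in B\cap D_T$, then $|B|^{-1}\mathbf 1_B(z)\le\ell^{-\theta}\|z_0-z\|^{\theta-d-2}$. Lemma 5.2 with $\theta=\beta-\nu$ gives
$$
\ell^\beta|\langle J\rangle_B|\prec\ell^\nu\varepsilon^{\beta-1-\nu}\lambda^{n-1}.
$$
Only $O(\ell^{-d-2})$ boxes of side $\ell$ meet $D_T$. Summing $p$th moments over all boxes, with $p\nu>d+2$, proves the first bound.

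By (A.2) and Lemma 5.2 with $\theta=2-\gamma-\nu$,
$$
|\mathcal KJ(z)-\mathcal KJ(\bar z)|\prec\|z-\bar z\|^{\gamma+\nu}\varepsilon^{1-\gamma-\nu}\lambda^{n-1}.
$$
Since $\mathcal KJ$ vanishes at $t=0$, the second bound follows from Kolmogorov's criterion. ∎

*Proof of Proposition 4.1.* The case $n=1$ of Corollary 5.3 covers $J=a\eta_\varepsilon$ for any bounded deterministic $a$. This gives the bounds on $\eta_\varepsilon$, $X$ and $Y$. It also gives the bound on $X-X_0$, since $g_0-G(u^{(0)})=O(\varepsilon^{3/4})$.

The case $n=2$, $j=1$ gives the bounds on $X\eta_\varepsilon-\mathcal Mg_0$, $Y\eta_\varepsilon-\mathcal Mg_1$ and $Z$.

The field $\Theta$ is the sum of the two fields with $n=3$ given by
$$
\begin{aligned}
j&=1,& k&=g_1(z_1)K(z_1,z_2)\,g_1(z_2)K(z_2,z_3)\,g_0(z_3),\\
j&=2,& k&=\tfrac12g_2(z_2)\,K(z_2,z_1)g_0(z_1)\,K(z_2,z_3)g_0(z_3).
\end{aligned}
$$
Indeed, in the first field the term $\kappa_{23}\eta_1$ is the centring already present in $Z$, and $\kappa_{12}\eta_3$ produces $g_1\mathcal M(g_1X)$. In the second field these two terms together produce $g_2X\mathcal Mg_0$. The two terms $\kappa_{123}$ add up to $\mathcal N(\bar u)$.

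The bound on $X_0$ is the case $\alpha=-\frac34$ of (5.2) below. ∎

### 5.2 Tightness and convergence for the linear equation

In this subsection $\eta$ is any field satisfying Assumption 2.1. The proof of the next lemma is the familiar trace argument for Gaussian quadratic forms.

**Lemma 5.4.** *For $\varphi\in L^2(\mathbf R^{d+1})$ and $p<\infty$, one has $\|\xi_\varepsilon(\varphi)\|_{L^p(\Omega)}\lesssim\|\varphi\|_{L^2}$ uniformly in $\varepsilon$. Moreover, $\xi_\varepsilon(\varphi)\to\xi(\varphi)$ in law.*

*Proof.* It suffices to consider $\varphi\in\mathcal C_0^\infty$, since the definition of $\xi_\varepsilon(\varphi)$ and both claims then extend by density. Put
$$
\rho_\varepsilon(z)=\varepsilon^{-(d+2)/2}\rho(\varepsilon^{-2}t,\varepsilon^{-1}x),\qquad A(z,z')=|\varphi(z)|^{1/2}\rho_\varepsilon(z-z')\,|\varphi(z')|^{1/2}.
$$
By (2.1) and (2.2), the $p$th cumulant of $\xi_\varepsilon(\varphi)$ is $O(\|A\|_{\rm HS}^2\|A\|_{\rm op}^{p-2})$. Since $\|A\|_{\rm HS}\le\|\rho\|_{L^2}\|\varphi\|_{L^2}$, the moment bound follows.

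Next, $\rho_\varepsilon(z)\le\varepsilon^\delta\|z\|^{-\overline c}$, and $\|z\|^{-\overline c}$ is locally integrable. So $\|A\|_{\rm op}=O(\varepsilon^\delta)$, and the cumulants of order $p\ge3$ tend to zero. The covariance of $\xi_\varepsilon$ is an approximate identity, so the variance tends to $\|\varphi\|_{L^2}^2$. ∎

**Proposition 5.5.** *For every $\alpha<1-\frac d2$, one has $v_\varepsilon\to v$ in law in $\mathcal C^\alpha(D_T)$.*

*Proof.* We derive (5.2) and (5.3) below for mollified noise. They extend to general noise by letting $\mu\to0$ as in Section 4.3.

Let $y_\varepsilon=\varepsilon^{-d/2}X_0=\mathcal K(G(u^{(0)})\xi_\varepsilon)$ and $\alpha\in(-1,1-\frac d2)$. The function $\|z_0-\cdot\|^{-d-\alpha}$ is bounded in $L^2(D_T)$, uniformly in $z_0$. If $\alpha>0$, then (A.2) and Lemma 5.4 give
$$
\|y_\varepsilon(z)-y_\varepsilon(\bar z)\|_{L^p(\Omega)}\lesssim\|z-\bar z\|^\alpha .
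$$
If $\alpha<0$ and $B$ is a box of side $\ell$ containing $z_0$, then
$$
|\langle K(\cdot,z')\rangle_B|\lesssim(\ell+\|z_0-z'\|)^{-d}\le\ell^\alpha\|z_0-z'\|^{-d-\alpha},
$$
so that $\|\langle y_\varepsilon\rangle_B\|_{L^p(\Omega)}\lesssim\ell^\alpha$. Kolmogorov's criterion, or summation over boxes, now yields
$$
\sup_{\varepsilon\le1}\mathbf E\|y_\varepsilon\|_\alpha^p<\infty\qquad\text{for all }p\text{ and all }\alpha\in(-1,1-\tfrac d2).\tag{5.2}
$$
By Lemma A.1, $\|v_\varepsilon-y_\varepsilon\|_{5/4}\lesssim\|y_\varepsilon\|_{-3/4}$, so (5.2) also holds for $v_\varepsilon$. The embeddings between Hölder spaces are compact, so $(v_\varepsilon)$ is tight in $\mathcal C^\alpha(D_T)$ for every $\alpha<1-\frac d2$.

To identify the limit, let $\psi$ be a test function. Let $\chi$ be the bounded solution on $D_T$ of the adjoint equation $\chi=\mathcal K^*(\psi+b\chi)$, extended by zero. Testing (1.5) against $\psi+b\chi$ gives
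$$
\langle v_\varepsilon,\psi\rangle=\xi_\varepsilon\big(G(u^{(0)})\chi\big),\tag{5.3}
$$
and likewise $\langle v,\psi\rangle=\xi(G(u^{(0)})\chi)$. By Lemma 5.4, every limit point of $(v_\varepsilon)$ has the law of $v$. ∎

## Appendix A Heat kernel and Hölder norms

By the method of images, for $z,z'\in D_T$,
$$
K(z,z')=\sum_R\pm P(z-Rz'),\tag{A.1}
$$
where $R$ runs over the group generated by the reflections in the faces of $D$. One has $\|z-Rz'\|\ge\|z-z'\|\vee\operatorname{dist}(x,RD)$. For $t\le T$ one also has $|\partial_t^j\nabla^kP(z)|\lesssim\|z\|^{-d-2j-k}e^{-|x|}$. It follows that, for $\gamma\in[0,1]$,
$$
\begin{gathered}
|K(z,z')|\lesssim\|z-z'\|^{-d},\\
|K(z,z')-K(\bar z,z')|\lesssim\|z-\bar z\|^\gamma\big(\|z-z'\|^{-d-\gamma}+\|\bar z-z'\|^{-d-\gamma}\big).
\end{gathered}\tag{A.2}
$$
Summing only over $R\ne\mathrm{id}$ gives
$$
|K(z,z')-P(z-z')|\lesssim\big(\|z-z'\|+\mathfrak d_1(z)\big)^{-d}.\tag{A.3}
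$$
This remains true for $z'\notin D_T$, where $K=0$, because then either $P(z-z')=0$ or $\|z-z'\|\ge\mathfrak d_1(z)$.

Parts (a) and (b) of the next lemma are the estimates of Young [Y] and Schauder.

**Lemma A.1.** *Let $0<\beta<\gamma<1$ and let $g$ be bounded. The following hold with all norms taken on $D_\tau$, uniformly in $\tau\in(0,T]$.*

(a) $\ \|ag\|_{-\beta}\lesssim\|a\|_\gamma\|g\|_{-\beta}$.

(b) $\ \|\mathcal Kg\|_{2-\beta}\lesssim\|g\|_{-\beta}$.

(c) $\ \|\nabla a\|_{\gamma-1}\lesssim\|a\|_\gamma$ *whenever $\nabla a$ is bounded.*

(d) *The map $s\mapsto\|\mathbf 1_{t\le s}\,g\|_{-\beta}$ is continuous and is $O(\|g\|_{-\beta})$.*

(e) *If $U$ is bounded, $\|b\|_0\lesssim1$ and $U=\mathcal K(bU+g)$, then $\|LU\|_{-\beta}\lesssim\|g\|_{-\beta}$.*

*Proof.* (a) Extend $a$ by composing it with the projection onto $D_\tau$. Fix a box $B$ of side $\ell$. Let $a_k$ be the step function that equals, on each box of side $2^{-k}\ell$, the value of $a$ at the centre of that box. Then
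$$
|\langle(a_k-a_{k-1})g\rangle_B|\lesssim[a]_\gamma(2^{-k}\ell)^{\gamma-\beta}\|g\|_{-\beta}.
$$
Summing over $k$ gives
$$
|\langle ag\rangle_B|\lesssim\ell^{-\beta}\big(\|a\|_0+\ell^\gamma[a]_\gamma\big)\|g\|_{-\beta},\tag{A.4}
$$
where the norms of $a$ may be taken on $B$. This proves (a). Taking for $a$ a rescaled test function, (A.4) also shows that $\|\cdot\|_{-\beta}$ dominates the usual $\mathcal C^{-\beta}$ norm.

(b) By (A.1), $\mathcal Kg=P*\tilde g$, where $\tilde g$ is the even or odd extension of $g$ in space. Reflections permute the boxes, so the box averages of $\tilde g$ obey the same bounds as those of $g$.

For $t\le T$, write $P=\sum_{n\ge0}P_n$, where $P_0$ is a Schwartz function and $P_n(z)=2^{nd}\varphi(4^nt,2^nx)$ for $n\ge1$, with $\varphi\in\mathcal C_0^\infty$. Applying (A.4) on boxes of side $2^{-n}$ gives
$$
\|\partial_t^j\nabla^kP_n*\tilde g\|_0\lesssim2^{n(\beta-2+2j+k)}\|g\|_{-\beta}.
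$$
To bound an increment over a distance $h$, use the mean value theorem for the terms with $2^{-n}\ge h$ and the supremum bound for the others. Summing over $n$ gives (b).

(c) Integrate $\partial_ia$ over a box, starting with the variable $x_i$.

(d) Let $B$ be a box of side $\ell$. Expanding $s$ in base four shows that $B\cap\{t\le s\}$ is, up to a null set, a disjoint union of at most $3\cdot2^{kd}$ boxes of side $2^{-k}\ell$ for each $k\ge0$. Hence
$$
|\langle\mathbf 1_{t\le s}\,g\rangle_B|\lesssim\sum_k4^{-k}(2^{-k}\ell)^{-\beta}\|g\|_{-\beta}\lesssim\ell^{-\beta}\|g\|_{-\beta}.
$$
Continuity follows from $\|\mathbf 1_{s<t\le s'}\,g\|_{-\beta}\le|s-s'|^{\beta/2}\|g\|_0$.

(e) Gronwall's inequality and (b) give $\|U\|_0\lesssim\|\mathcal Kg\|_0\lesssim\|g\|_{-\beta}$. The claim follows since $LU=bU+g$. ∎
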